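\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\DH}{\overline{\Delta}_H}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{A Short Proof of the Generalized Bogomolov Inequality\\ on Fano Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
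We give a short proof of the inequality of Bernardara, Macr\`i, Schmidt, and Zhao for tilt stable objects on Fano threefolds. It uses neither the classification of Fano threefolds nor the case of Picard rank one, and it yields a single formula for the correction cycle. The main step is a strong Bogomolov inequality for slope stable sheaves, which we obtain without wall-crossing, by extending a sheaf by its canonical twist.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In \cite{BMSZ17}, Bernardara, Macr\`i, Schmidt, and Zhao constructed Bridgeland stability conditions on all Fano threefolds by bounding the third Chern character of tilt stable objects. This note gives a short proof of their bound, which treats all Fano threefolds at once.

The setting is that of Bayer, Macr\`i, and Toda \cite{BMT14}. To a polarized threefold $(X,H)$ and real numbers $\alpha>0$ and $\beta$, they attach an abelian category $\Coh^\beta(X)\subset\Db(X)$ with the slope function
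\[
\nu_{\alpha,\beta}=\frac{H\cdot\ch_2^\beta-\frac{\alpha^2}{2}H^3\cdot\ch_0}{H^2\cdot\ch_1^\beta},
\qquad \ch^\beta=e^{-\beta H}\cdot\ch .
\]
The definitions are recalled in Section \ref{sec:tilt}. The main theorem of \cite{BMSZ17} says that, on a Fano threefold, inequality \eqref{eq:main} below holds for stable objects of slope zero, for some cycle $\Gamma\in A_1(X)_\R$ with $\Gamma\cdot H\geq0$. We prove it in the following explicit form.

\begin{thm}\label{thm:main}
Let $X$ be a smooth complex Fano threefold of index $i$, write $-K_X=iH$, and set
\[
\Gamma=\left(2H\cdot\td_2(X)+\frac{i^2}{8}\right)H^2-\td_2(X).
\]
Then $\Gamma\cdot H>0$. For all $\alpha>0$ and $\beta\in\R$, every $\nu_{\alpha,\beta}$-semistable object $E\in\Coh^\beta(X)$ with $\nu_{\alpha,\beta}(E)=0$ satisfies
\begin{equation}\label{eq:main}
\ch_3^\beta(E)-\Gamma\cdot\ch_1^\beta(E)-\frac{\alpha^2}{6}H^2\cdot\ch_1^\beta(E)\leq0.
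\end{equation}
\end{thm}

With $\Gamma=0$, inequality \eqref{eq:main} was conjectured in \cite{BMT14}, proved by Li for Fano threefolds of Picard rank one \cite{Li19}, and disproved by Schmidt for the blow-up of $\mathbb{P}^3$ at a point \cite{Sch17}. The proof in \cite{BMSZ17}, like the independent work of Piyaratne \cite{Piy16}, builds on Li's method. It establishes a strong Bogomolov inequality for all tilt stable objects by analyzing semicircular and vertical walls. It then quotes \cite{Li19} for Picard rank one and divides the other threefolds into three cases, using classification results.

More recently, Li, Liu, Perry, and Zhao \cite{LLPZ26} proved \eqref{eq:main}, for a suitable $\Gamma$, on every polarized threefold; see \cite{CF26,OAI26,Rek26} for related inequalities. Their theorem is far more general than Theorem \ref{thm:main}, but it rests on the existence theorem for stability conditions of \cite{Li26} and on a study of Frobenius pull-backs after reduction modulo $p$. In another direction, Feyzbakhsh, Koseki, Liu, and Rekuski \cite{FKLR25} showed on Calabi--Yau threefolds that a small improvement of the Bogomolov inequality for sheaves suffices if $\Gamma\cdot H$ is allowed to be large, and Liu and Mao \cite{LM26} carried this over to possibly singular Fano threefolds. These two papers cover the range $\alpha^2>(\beta-\lfloor\beta\rfloor)(\lfloor\beta\rfloor+1-\beta)$.

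We keep the outline of \cite{Li19,BMSZ17}: pass to the limit $\alpha=0$ as in \cite{BMS16}, show that $\chi(\OO(H),E)\leq0$, and control the rank term in the Riemann--Roch formula. Two changes make the proof short.
\begin{itemize}
\item The strong Bogomolov inequality (Theorem \ref{thm:bog}) is needed only for slope stable sheaves, and its proof stays inside $\Coh(X)$. A counterexample $F$ has a nonsplit extension by $F\otimes\omega_X$, and one of the stable factors of this extension is a smaller counterexample.
\item The resulting bound on the rank (Corollary \ref{cor:rank}) is uniform in the index, and its hypothesis is much weaker than tilt stability. When $E$ has to be modified in the final step, there is therefore no stability to check.
\end{itemize}
Apart from classical theorems, we use only the general properties of tilt stability collected in Theorem \ref{thm:tilt}. The price is a larger cycle $\Gamma$. In particular, we do not recover the additional results of \cite{Li19,BMSZ17} that $\Gamma=0$ works on certain threefolds.

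\subsection*{Notation}
\begin{center}
\begin{tabular}{rl}
$X$, $H$ & a smooth projective threefold over $\C$ and an ample divisor on it\\
$d$ & the degree $H^3$\\
$\HH^j(E)$ & the $j$-th cohomology sheaf of $E\in\Db(X)$\\
$\DH(E)$ & the integer $(H^2\cdot\ch_1(E))^2-2d\ch_0(E)\,H\cdot\ch_2(E)$\\
$\mu(E)$ & $H^2\cdot\ch_1(E)/(d\ch_0(E))$, or $+\infty$ if $\ch_0(E)=0$\\
$\delta(E)$ & $\DH(E)/(d\ch_0(E))^2$, for $\ch_0(E)\neq0$\\
$\|x\|$ & the distance from $x\in\R$ to the nearest integer
\end{tabular}
\end{center}

\section{Background on tilt stability}
\label{sec:tilt}

In this section $(X,H)$ is any polarized threefold. Slope stable sheaves are understood to be torsion free, and they satisfy the classical Bogomolov inequality $\DH\geq0$. Every nonzero torsion free sheaf has a filtration whose factors are slope stable with non-increasing slopes; we call them its \emph{stable factors}. The first one is a saturated subsheaf and the last one is a quotient. We refer to \cite{HL10} for these facts. The number $\DH$ does not change if $\ch$ is replaced by $\ch^\beta$ in its definition. Hence, for $\ch_0(F)\neq0$,
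\begin{equation}\label{eq:ch2}
\frac2d\,H\cdot\ch_2^\beta(F)=\ch_0(F)\left((\mu(F)-\beta)^2-\delta(F)\right).
\end{equation}

The category $\Coh^\beta(X)$ consists of the complexes $E$ with cohomology in degrees $-1$ and $0$ such that all nonzero subsheaves of $\HH^{-1}(E)$ have $\mu\leq\beta$ and all nonzero quotients of $\HH^0(E)$ have $\mu>\beta$. It is the heart of a bounded t-structure, and $H^2\cdot\ch_1^\beta\geq0$ on it. One sets $\nu_{\alpha,\beta}=+\infty$ when $H^2\cdot\ch_1^\beta=0$. A nonzero $E\in\Coh^\beta(X)$ is \emph{$\nu_{\alpha,\beta}$-semistable} if $\nu_{\alpha,\beta}(A)\leq\nu_{\alpha,\beta}(E/A)$ for all subobjects $0\neq A\subsetneq E$, and \emph{$\nu_{\alpha,\beta}$-stable} if these inequalities are strict. If $E$ is semistable, its nonzero subobjects have slope at most $\nu_{\alpha,\beta}(E)$ and its nonzero quotients have slope at least $\nu_{\alpha,\beta}(E)$. So $E$ has no nonzero map to a semistable object of smaller slope.

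\begin{thm}[\cite{BMT14,BMS16}]\label{thm:tilt}
Let $\alpha>0$ and $\beta\in\R$.
\begin{enumerate}
\item[(1)] Harder--Narasimhan filtrations for $\nu_{\alpha,\beta}$ exist. For fixed $E\in\Db(X)$, within the region $H^2\cdot\ch_1^\beta(E)>0$, being a stable object of $\Coh^\beta(X)$ is an open condition on $(\alpha,\beta)$, and being a semistable one is a closed condition.
\item[(2)] Every $\nu_{\alpha,\beta}$-semistable object satisfies $\DH\geq0$.
\item[(3)] For $k\in\Z$, the object $\OO(kH)$ is $\nu_{\alpha,\beta}$-stable if $k>\beta$, and $\OO(kH)[1]$ is $\nu_{\alpha,\beta}$-stable if $k<\beta$.
\item[(4)] If $\beta\in\Q$ and $E$ is $\nu_{\alpha,\beta}$-semistable of slope zero, then there are a $\nu_{\alpha,-\beta}$-semistable object $\tilde E\in\Coh^{-\beta}(X)$ and an integer $\ell\geq0$ with
\[
\ch^{-\beta}(\tilde E)=\left(-\ch_0(E),\ \ch_1^\beta(E),\ -\ch_2^\beta(E),\ \ch_3^\beta(E)+\ell\right).
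\]
\end{enumerate}
\end{thm}

For (1) see \cite[Propositions B.2 and B.5]{BMS16}, for (2) see \cite[Corollary 7.3.2]{BMT14} and \cite[Theorem 3.5]{BMS16}, and for (3) see \cite[Corollary 3.11]{BMS16}. Part (4) is \cite[Proposition 5.1.3]{BMT14}, where $\tilde E$ is the shifted derived dual of $E$, modified by a sheaf of length $\ell$.

The following definition records what we retain of semistability at $\alpha=0$.

\begin{defn}
An object $E\in\Coh^\beta(X)$ is \emph{$\beta$-balanced} if $H\cdot\ch_2^\beta(E)=0$ and $H\cdot\ch_2^\beta(A)\leq0$ for every subobject $A\subset E$ in $\Coh^\beta(X)$.
\end{defn}

The next lemma is a variant of the reduction in \cite[Theorem 5.4]{BMS16} and \cite[Lemma 2.7]{BMSZ17}. The method is theirs, and we include a full proof.

\begin{lem}\label{lem:reduction}
Let $\Gamma\in A_1(X)_\R$ satisfy $\Gamma\cdot H\geq0$, and suppose that \eqref{eq:main} fails for some tilt semistable object of slope zero. Then there are $b\in[0,1)$ and a $b$-balanced object $E$ such that
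\begin{enumerate}
\item[(a)] $\ch_3^b(E)>\Gamma\cdot\ch_1^b(E)$,
\item[(b)] $\Hom(\OO(H),E)=0$,
\item[(c)] $\Hom(E,\OO(kH)[1])=0$ for all integers $k<b$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $D_{\alpha,\beta}(E)$ for the left hand side of \eqref{eq:main}. A \emph{counterexample} is a triple $(E,\alpha,\beta)$ with $E$ $\nu_{\alpha,\beta}$-semistable of slope zero and $D_{\alpha,\beta}(E)>0$. Call it \emph{minimal} if the pair of non-negative integers $(\DH(E),|\ch_0(E)|)$ is lexicographically smallest among all counterexamples.

\emph{Step 1: a minimal counterexample is stable.} Otherwise $E$ has a proper subobject of slope zero whose quotient also has slope zero. Let $B$ be the last Harder--Narasimhan factor of this quotient, and let $A$ be the kernel of $E\to B$. Then $A$ and $B$ are semistable of slope zero, and one of them is a counterexample because $D_{\alpha,\beta}$ is additive. Consider the additive functions $x^\pm=H^2\cdot\ch_1^\beta\pm\alpha d\ch_0$. On a semistable object of slope zero we have $x^+x^-=\DH\geq0$ and $x^++x^->0$, so $x^+$ and $x^-$ are non-negative and not both zero. If $\DH(E)>0$, it follows that $A$ and $B$ have smaller $\DH$ than $E$. If $\DH(E)=0$, then one of $x^\pm$ vanishes on $E$, and hence on $A$ and $B$. So $\DH(A)=\DH(B)=0$, and the ranks of $A$ and $B$ are nonzero and of the same sign. Both cases contradict minimality.

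\emph{Step 2: decreasing $\alpha$.} Let $(E,\alpha_0,\beta_0)$ be a minimal counterexample and $r=\ch_0(E)$. The branch of the curve $\nu_{\alpha,\beta}(E)=0$ through $(\alpha_0,\beta_0)$ is the graph of a function $\beta(\alpha)$, which extends continuously to $\alpha=0$. Along it,
\[
H^2\cdot\ch_1^{\beta(\alpha)}(E)=v(\alpha):=\sqrt{\DH(E)+\alpha^2d^2r^2},
\qquad \beta'(\alpha)=-\frac{\alpha\, d\, r}{v(\alpha)}.
\]
From $\partial_\beta\ch_j^\beta=-H\cdot\ch_{j-1}^\beta$ and $H\cdot\ch_2^{\beta(\alpha)}(E)=\alpha^2d\,r/2$, we find that the derivative of $D_{\alpha,\beta(\alpha)}(E)$ with respect to $\alpha$ is
\[
\beta'(\alpha)\left(r\,\Gamma\cdot H-\frac{\alpha^2d\,r}{3}\right)-\frac{\alpha\,v(\alpha)}{3}
=-\frac{\alpha}{3v(\alpha)}\left(\DH(E)+3d\,r^2\,\Gamma\cdot H\right)\leq0.
\]
Thus $D_{\alpha,\beta(\alpha)}(E)>0$ for all $\alpha\in[0,\alpha_0]$. By Step 1, if $E$ is semistable at $(\alpha,\beta(\alpha))$ for some $\alpha\in(0,\alpha_0]$, then it is stable there. By Theorem \ref{thm:tilt}(1), the set of such $\alpha$ is open and closed, so it is all of $(0,\alpha_0]$.

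\emph{Step 3: the limit.} If $r>0$, then $\beta(\alpha)$ is not constant. Applying Theorem \ref{thm:tilt}(4) at a point where it is rational gives a minimal counterexample of negative rank. So we may assume that $r\leq0$, and then $\beta(\alpha)\geq b:=\beta(0)$. After tensoring with a power of $\OO(H)$, we may also assume that $b\in[0,1)$. Property (a) is the inequality $D_{0,b}(E)>0$.

Since $E\in\Coh^{\beta(\alpha)}(X)$ for all small $\alpha>0$, the definition of these categories shows that $E\in\Coh^b(X)$. It also shows that any given object of $\Coh^b(X)$ lies in $\Coh^{\beta(\alpha)}(X)$ for small $\alpha$. A short exact sequence $0\to A\to E\to B\to0$ in $\Coh^b(X)$ therefore remains exact in $\Coh^{\beta(\alpha)}(X)$ for small $\alpha$, and semistability gives $H\cdot\ch_2^{\beta(\alpha)}(A)\leq\alpha^2d\ch_0(A)/2$. Letting $\alpha\to0$, we see that $E$ is $b$-balanced.

Finally, as $\alpha\to0$, the $\nu_{\alpha,\beta(\alpha)}$-slope of $\OO(H)$ tends to $(1-b)/2>0$, and for $k<b$ that of $\OO(kH)[1]$ tends to $(k-b)/2<0$. So (b) and (c) follow from Theorem \ref{thm:tilt}(3).
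\end{proof}

\section{A Bogomolov inequality for sheaves}
\label{sec:bog}

From now on $X$ is a Fano threefold of index $i$, and $-K_X=iH$. We recall some standard consequences of Kodaira vanishing (see \cite[Chapter 2]{IP99}): $\chi(\OO_X)=1$, $\chi(\OO(-H))\leq0$, $i\leq4$, and numerically trivial line bundles are trivial. By the last of these, the numerical class of $H$ is primitive. We also use the Hodge Index Theorem: every divisor $L$ satisfies $d\,(H\cdot L^2)\leq(H^2\cdot L)^2$, with equality only if $L$ is numerically proportional to $H$.

\begin{thm}\label{thm:bog}
If $F$ is a slope stable sheaf with $\delta(F)<\frac{1}{4d^2}$, then $\|\mu(F)\|\leq2\delta(F)$.
\end{thm}

This statement takes the place of \cite[Proposition 3.2]{Li19} and \cite[Theorem 3.1]{BMSZ17}. Minimizing $\DH$ and estimating $\chi(F,F)$ are Li's ideas. Where he uses wall-crossing to control $\Ext^2(F,F)$, we apply the classical Bogomolov inequality to the factors of an extension. This is in the spirit of Mumford's proof of Kodaira vanishing on surfaces and of Reider's method \cite{Rei88}.

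\begin{proof}
Suppose not, and choose a counterexample $F$ with $\DH(F)$ minimal. Passing to the double dual preserves slope stability and the slope, and does not increase $\DH$. So we may assume that $F$ is reflexive. Write $r=\ch_0(F)$, $\mu=\mu(F)$, and $\delta=\delta(F)$.

If $r=1$, then $F$ is a line bundle, and the integer $\DH(F)=d^2\delta<1/4$ is zero. By the Hodge Index Theorem, $\ch_1(F)$ is numerically equivalent to $\mu H$. Then $\mu\in\Z$, and $F$ is not a counterexample. Hence $r\geq2$. Riemann--Roch and the Hodge Index Theorem give
\[
\chi(F,F)=r^2-\frac i2H\cdot\left(\ch_1(F)^2-2r\ch_2(F)\right)\geq r^2\left(1-\frac{i\,d\,\delta}{2}\right)>\frac{r^2}{2}>1.
\]
As $\Hom(F,F)=\C$, we get $\Ext^2(F,F)\neq0$. By Serre duality there is a nonsplit extension
\[
0\to F(-iH)\to G\to F\to0.
\]
The sheaf $G$ is reflexive. Let $G_1,\dots,G_m$ be its stable factors. We claim that
\begin{equation}\label{eq:between}
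\mu>\mu(G_1)\geq\dots\geq\mu(G_m)>\mu-i.
\end{equation}
Recall that a nonzero map $A\to B$ of reflexive slope stable sheaves with $\mu(A)\geq\mu(B)$ is an isomorphism. The saturated subsheaf $G_1\subset G$ is reflexive. If $\mu(G_1)\geq\mu$, then $G_1$ is not contained in $F(-iH)$, so $G_1\to F$ is an isomorphism. If $\mu(G_m)\leq\mu-i$, then $G\to G_m^{\vee\vee}$ does not factor through $F$, so $F(-iH)\to G_m^{\vee\vee}$ is an isomorphism. In either case the extension would split. This proves \eqref{eq:between}.

Write $r_j=\ch_0(G_j)$ and $\mu(G_j)=\mu-it_j$, so that $0<t_j<1$. Additivity of rank and degree gives
\begin{equation}\label{eq:ranks}
\sum_j r_jt_j=\sum_j r_j(1-t_j)=r.
\end{equation}
By \eqref{eq:ch2} with $\beta=\mu$, additivity of $\ch_2^\beta$ gives $\sum_jr_j\left(i^2t_j^2-\delta(G_j)\right)=i^2r-2r\delta$. In view of \eqref{eq:ranks}, this says that
\[
\sum_j r_j\left(\delta(G_j)+i^2t_j(1-t_j)-\delta\right)=0.
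\]
Choose $j$ such that the $j$-th term is non-positive, and put $t=\min\{t_j,1-t_j\}\in(0,\frac12]$. Then
\[
\delta(G_j)\leq\delta-i^2t(1-t)\leq\delta-\frac{it}{2}.
\]
The slope of $G_j$ is at distance $it$ from $\mu$ or from $\mu-i$. Therefore
\[
\|\mu(G_j)\|\geq\|\mu\|-it>2\delta-it\geq2\delta(G_j),
\]
and $G_j$ is again a counterexample. On the other hand, $\delta<1/4$ implies
\[
\delta(G_j)\leq\delta-\frac t2<(1-2t)\delta\leq(1-t)^2\delta,
\]
while \eqref{eq:ranks} implies $r_j(1-t)\leq r$. So $\DH(G_j)=d^2r_j^2\,\delta(G_j)<d^2r^2\delta=\DH(F)$, contrary to the choice of $F$.
\end{proof}

To pass from sheaves to balanced objects, it is enough to look at one extremal stable factor of a cohomology sheaf. This device is familiar in combination with the classical Bogomolov inequality; see, e.g., \cite[Proposition 3.2]{Piy16}.

\begin{cor}\label{cor:rank}
Let $\beta\in[0,1)$, and let $E$ be $\beta$-balanced. Then
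\[
-\beta\ch_0(E)\leq2H^2\cdot\ch_1^\beta(E)
\qquad\text{and}\qquad
(1-\beta)\ch_0(E)\leq2H^2\cdot\ch_1^\beta(E).
\]
\end{cor}

\begin{proof}
Put $r=\ch_0(E)$ and $v=H^2\cdot\ch_1^\beta(E)\geq0$. Only the first inequality for $r<0$ and the second for $r>0$ need proof.

If $r<0$, let $F$ be the first stable factor of $\HH^{-1}(E)$. Then $\mu(F)\leq\beta$, and $F[1]$ is a subobject of $E$ in $\Coh^\beta(X)$. If $r>0$, let $F$ be the last stable factor of $\HH^0(E)$ modulo torsion. Then $\mu(F)>\beta$, and $F$ is a quotient of $E$ in $\Coh^\beta(X)$. Set $s=|\mu(F)-\beta|$. In both cases
\[
\delta(F)\leq s^2\qquad\text{and}\qquad d\,|r|\,s\leq v.
\]
The first inequality follows from \eqref{eq:ch2}, since $H\cdot\ch_2^\beta(F)\geq0$ because $E$ is balanced. The second holds because the cohomology sheaf in question has rank at least $|r|$, and the slopes of all its stable factors are at distance at least $s$ from $\beta$.

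If $s\geq\frac1{2d}$, then $|r|\leq2v$ and we are done. Otherwise, Theorem \ref{thm:bog} provides an integer $n$ with $|n-\mu(F)|\leq2s^2\leq s$, where the last inequality is strict if $s>0$. In particular, $|n-\beta|\leq2s$. If $r<0$, then $n\leq\mu(F)+s=\beta$, so $n\leq0$ and $\beta\leq2s$. If $r>0$, then $n>\mu(F)-s=\beta$, so $n\geq1$ and $1-\beta\leq2s$. Since $|r|\,s\leq v$, the claim follows.
\end{proof}

\section{The main theorem}
\label{sec:main}

It remains to estimate $\chi(\OO(H),E)$ for the object $E$ of Lemma \ref{lem:reduction}. Since $c_1(X)c_2(X)=24\chi(\OO_X)=24$, we have
\[
M:=H\cdot\td_2(X)=\frac{i^2d}{12}+\frac2i>0.
\]
So the cycle of Theorem \ref{thm:main} satisfies $\Gamma\cdot H=(2M+i^2/8)\,d-M>0$.

\begin{lem}\label{lem:RR}
Let $\beta\in[0,1)$, and let $E$ be $\beta$-balanced. Then
\[
\ch_3^\beta(E)-\Gamma\cdot\ch_1^\beta(E)\leq\chi(\OO(H),E).
\]
\end{lem}

\begin{proof}
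Let $P(x)=\frac d6x^3+\frac{id}{4}x^2+Mx+1$ be the Hilbert polynomial of $(X,H)$. For $x\in[-1,0]$ we have $-i^2/4\leq x(x+i)\leq0$, so $P'(x)=\frac d2x(x+i)+M$ lies in $[-M,M]$. As $P(0)=1$ and $P(-1)\leq0$, it follows that
\[
-M(1-\beta)\leq P(\beta-1)\leq M\beta.
\]
By Corollary \ref{cor:rank}, whatever the sign of the rank, $P(\beta-1)\ch_0(E)\geq-2M\,H^2\cdot\ch_1^\beta(E)$. Put $x=\beta-1$. Since $H\cdot\ch_2^\beta(E)=0$, Riemann--Roch gives
\begin{align*}
\chi(\OO(H),E)&=\int_X\ch^\beta(E)\,e^{xH}\td(X)\\
&=\ch_3^\beta(E)+\td_2(X)\cdot\ch_1^\beta(E)+\frac{x(x+i)}{2}H^2\cdot\ch_1^\beta(E)+P(x)\ch_0(E)\\
&\geq\ch_3^\beta(E)+\td_2(X)\cdot\ch_1^\beta(E)-\left(\frac{i^2}{8}+2M\right)H^2\cdot\ch_1^\beta(E).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that \eqref{eq:main} fails, and let $b\in[0,1)$ and $E$ be as in Lemma \ref{lem:reduction}. We first arrange that
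\begin{equation}\label{eq:vanishing}
\Hom(E,\OO((1-i)H)[1])=0,
\end{equation}
while $E$ remains $b$-balanced and keeps properties (a) and (b).

By property (c) there is nothing to do unless $i=1$ and $b=0$. In that case we take kernels of maps to $\OO_X[1]$, as in \cite[Lemma 4.7]{BMSZ17}. Any nonzero map $E\to\OO_X[1]$ is surjective in $\Coh^0(X)$. Indeed, let $A\neq0$ be its image and $Q$ its cokernel. Then $\HH^0(Q)=0$, and there is an exact sequence of sheaves
\[
0\to\HH^{-1}(A)\to\OO_X\to\HH^{-1}(Q)\to\HH^0(A)\to0.
\]
As $H^2\cdot\ch_1(A)=0$, the sheaf $\HH^0(A)$ is supported in dimension at most one. If the torsion free sheaf $\HH^{-1}(Q)$ were nonzero, the middle map would be an isomorphism in codimension one. It would then be an isomorphism, since $\OO_X$ is reflexive, and we would get $A=0$. So $Q=0$.

The kernel $E'\subset E$ of such a map has $\ch(E')=\ch(E)+\ch(\OO_X)$. Hence $E'$ is again $0$-balanced and satisfies (a) and (b). Replacing $E$ by $E'$ raises the rank by one and does not change $\ch_1$. By Corollary \ref{cor:rank}, this can be done only finitely many times, after which \eqref{eq:vanishing} holds.

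Now $\Hom(\OO(H),E)=0$ by (b), and $\Ext^2(\OO(H),E)=0$ by \eqref{eq:vanishing} and Serre duality. Moreover, $\Ext^j(\OO(H),E)$ vanishes for $j<0$ because both objects lie in $\Coh^b(X)$, and for $j>3$ because $E$ has no cohomology sheaves in positive degrees. Thus $\chi(\OO(H),E)\leq0$. By Lemma \ref{lem:RR}, this contradicts (a).
\end{proof}

\end{document}
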